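\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Long Nonthermal Inflation After Preheating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuations produced during preheating can hold a scalar field at the top of its potential and cause a secondary stage of inflation. In existing estimates their variance decreases as $a^{-2}$, and the number of e-folds is a logarithm of the coupling constants. We show that it can be a power of the coupling constants. For a $\lambda\phi^4$ inflaton with $N\to\infty$ components we follow the evolution from vacuum fluctuations to the phase transition, with backreaction, self-consistent expansion, and no assumption of random phases. We prove that the variance never collapses once it has been produced, and that outside the horizon it decreases only as $1/\ln a$. A field with symmetry breaking scale $\Phi_0$, coupled to the inflaton multiplet with strength $g^2$, stays trapped for an additional $\pi g^2\Phi_0^2/(\lambda M_{\rm P}^2)$ e-folds, provided that this number is much greater than $\ln(1/\lambda)$.
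\end{abstract}
\maketitle

In many inflationary models reheating begins with parametric resonance \cite{KLS94}, which puts the energy of the inflaton into bosons with small momenta and very large occupation numbers. Kofman, Linde and Starobinsky \cite{KLS} and Tkachev \cite{Tkachev} pointed out that such bosons restore symmetries much more effectively than a thermal bath of the same energy. Lattice simulations confirmed the existence of the resulting nonthermal phase transitions \cite{KKLT}. One of the main predictions of ref.~\cite{KLS} was that the vacuum energy of the symmetric phase may come to dominate, so that the universe inflates for a second time. The subject of this paper is the duration of that stage.

We begin by recalling the known estimates. Consider a field $\Phi$ whose potential near the origin is $V_0-\frac12m^2\Phi^2$, with a minimum at $\Phi=\Phi_0$. The interaction $\frac12g^2\Phi^2\chi^2$ gives it the effective mass squared $g^2\langle\chi^2\rangle-m^2$. Inflation starts at the scale factor $a_0$ at which $V_0$ begins to dominate, and ends at the scale factor $a_c$ at which the effective mass vanishes. Using $\langle\chi^2\rangle\propto a^{-2}$, the authors of \cite{KLS} found
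\begin{equation}\label{old}
\frac{a_c}{a_0}\sim\Bigl(\frac{g\Phi_0}{m}\Bigr)^{1/2}.
\end{equation}
This equals $(g^2/\lambda)^{1/4}$ for a double well with quartic coupling $\lambda$, and it exceeds the expansion during thermal inflation \cite{LS}. Felder {\it et al.} \cite{FKLT} regarded it as the maximum for their two-field model, and found expansion by a factor 2.1 on the lattice. Kitajima, Nakagawa and Takahashi \cite{KNT} estimated 10--20 e-folds for trapping by very soft vector fields. In all these cases the number of e-folds is a logarithm of the parameters.

The same is true of locked inflation \cite{DK}, where the trapping field is homogeneous and oscillates. Such a field has an additional difficulty, since each passage through zero excites $\Phi$ \cite{CR}, unless several components oscillate out of phase \cite{Wang}. Linde \cite{Hybrid} mentioned that hybrid inflation may restart after oscillations have been damped, if the instability of $\Phi$ is ineffective in the meantime; see also \cite{ADM}. For a quartic potential and a rapid instability, Roberts, Liddle and Lyth \cite{RLL} found a restart only when $V_0$ is so large that the inflaton never oscillates.

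Here we will show that in the opposite case of small $V_0$ preheating keeps the symmetry restored without interruption until the fluctuations freeze outside the horizon. The law $\langle\chi^2\rangle\propto a^{-2}$ then fails, and the expansion factor becomes exponentially large.

Consider the inflaton $\phi$, an $N$-component field $\chi$, and the field $\Phi$, all minimally coupled to gravity, with
\begin{align}\label{V}
V={}&\frac\lambda4(\phi^2+\chi^2)^2+\frac{g^2}2\Phi^2(\chi^2+\xi\phi^2)\nonumber\\
&+V_0-\frac{m^2}2\Phi^2+O(\Phi^4),
\end{align}
where $0\le\xi\le1$. For $\xi=1$ this is the hybrid model of \cite{KLS} with a multicomponent inflaton. For $\xi=0$ it is a version of their flaton scenario, in which $\Phi$ feels only the produced particles.

We take the limit $N\to\infty$, in which the Hartree equations become exact. This limit was applied to preheating and symmetry restoration in \cite{Boyan,RT}. As usual, $\lambda$ and $g^2$ now stand for $N\lambda$ and $Ng^2$, while squared fields, energy densities and $M^2=M_{\rm P}^2/8\pi$ are divided by $N$. We start at $\Phi=0$. In this phase
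\begin{gather}
\ddot\phi+3H\dot\phi+\lambda\Sigma\phi=0,\nonumber\\
\ddot\chi_k+3H\dot\chi_k+\Bigl(\frac{k^2}{a^2}+\lambda\Sigma\Bigr)\chi_k=0,\label{eom}\\
\Sigma=\phi^2+X,\qquad X\equiv\langle\chi^2\rangle=\int\frac{d^3k}{(2\pi)^3}|\chi_k|^2 .\nonumber
\end{gather}
The Hubble constant is given by $3M^2H^2=V_0+\rho$, where
\[
\rho=\frac{\dot\phi^2}2+\frac12\int\frac{d^3k}{(2\pi)^3}\Bigl(|\dot\chi_k|^2+\frac{k^2}{a^2}|\chi_k|^2\Bigr)+\frac\lambda4\Sigma^2 .
\]
As in \cite{KLS}, we call the symmetry restored while
\begin{equation}\label{meff}
m_{\rm eff}^2=g^2(X+\xi\phi^2)-m^2>0 .
\end{equation}

At the end of the first inflation we put $a=1$, $\phi=\phi_iM$, $\dot\phi=\pi_i\sqrt\lambda M^2$, with fixed numbers $(\phi_i,\pi_i)\ne(0,0)$. The modes start in the vacuum: $\chi_k=(2\omega_k)^{-1/2}$ and $\dot\chi_k=-i\omega_k\chi_k$, with $\omega_k^2=k^2+\lambda M^2$. As in lattice calculations, we keep the comoving momenta $k\le K\sqrt\lambda M$. Here $K$ is any fixed number large enough to include the resonance band. We make no further approximations.

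The origin of the effect is simple. Both the momenta and the mass of the $\chi$ particles are of order $\sqrt{\lambda\Sigma}$, whereas the mass which they give to $\Phi$ is of order $g\sqrt\Sigma$. Introduce
\begin{equation}
H_0^2=\frac{V_0}{3M^2},\qquad \Lambda=\frac{g^2H_0^2}{\lambda m^2},\qquad L=\ln\frac1\lambda .
\end{equation}
For $\Lambda\gg1$ the momenta drop to $H_0$ before $m_{\rm eff}$ vanishes. This happens at $a\sim a_f\equiv\sqrt\lambda M/H_0$. Modes outside the horizon act together like a homogeneous field \cite{assembly}, which should then roll slowly, as in \cite{RLL}.

This argument is not yet a derivation. The resonance produces a strongly squeezed state, in which the modes oscillate almost in phase. One must exclude the possibility that $X$ returns close to zero at some moment of the long nonlinear evolution, or that the modes freeze with a very small amplitude.

We will prove the following statement. Let
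\begin{equation}
n=\ln\Bigl(1+\frac a{a_f}\Bigr),\qquad F=\frac{M^2}{a^2}+\frac{H_0^2}{\lambda(1+n)} .
\end{equation}
{\it If $\lambda$ is sufficiently small and $0<V_0\le c\lambda M^4/L^4$, there is a time $t_1$ before vacuum domination, with $a(t_1)\le CL$, such that for all $t\ge t_1$}
\begin{gather}
\frac cL\,F\le X\le\Sigma\le CF,\label{main1}\\
\Bigl|\frac{H_0^2}{\lambda\Sigma}-\frac23\,n\Bigr|\le C\bigl[L+\ln(1+n)\bigr].\label{main2}
\end{gather}
Here and below $c$ and $C$ denote positive constants which depend only on $\phi_i$, $\pi_i$ and $K$, and may change from line to line. The sign $\asymp$ means equality up to a factor between $c$ and $C$. The proof treats in turn the energy, the resonance, the nonlinear stage, and the freezing of the modes.

We measure fields in units of $M$ and time in units of $(\sqrt\lambda M)^{-1}$. Then $a_f=1/H_0$, the condition on $V_0$ reads $H_0\le c/L^2$, and $\lambda$ survives only in the size of the initial fluctuations. Combine $\phi$ and all $\chi_k$ into one vector $f$ with $\|f\|^2=\Sigma$, assigning $k=0$ to $\phi$. Then
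\begin{equation}\label{rhodot}
\dot\rho=-3H\|\dot f\|^2-H\|kf\|^2/a^2\le0 ,
\end{equation}
so the solution exists for all $t$. In conformal time $\eta$, with $\eta=0$ initially, every component of $q=af$ satisfies
\begin{equation}\label{mode}
u''+\bigl(z+W(\eta)\bigr)u=0,\qquad z=k^2 .
\end{equation}
Here $W=S-a''/a$ and $S=a^2\Sigma$. The Friedmann equation and (\ref{rhodot}) give $a''/a=2H_0^2a^2+\Delta$, where
\[
\Delta=\frac{a^2}6\Bigl(\Sigma^2+\frac{\|kf\|^2}{a^2}-\|\dot f\|^2\Bigr),\qquad|\Delta|\le\frac23a^2\rho .
\]
Let $u_1,u_2$ be the solutions of (\ref{mode}) with initial data $(u,u')=(1,H(0))$ and $(0,1)$. These data are real and independent of $z$, and
\begin{equation}\label{X}
a^2X=\frac\lambda{4\pi^2}\int_0^K\frac{k^2dk}{\omega_k}\bigl(u_1^2+\omega_k^2u_2^2\bigr).
\end{equation}

First we check that $\rho$ redshifts like radiation, however it is shared among the modes. Put $R=a^4\rho$ and $E=\frac12\|q'\|^2+\frac12\|kq\|^2+\frac14S^2$. Since $q'=a^2(\dot f+Hf)$ and $\Sigma\le2\sqrt\rho$, the triangle inequality gives
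\begin{equation}\label{ER}
\bigl|\sqrt{E/R}-1\bigr|\le H\rho^{-1/4}\le aH_0R^{-1/4}+\rho^{1/4}.
\end{equation}
Eq.~(\ref{mode}) gives
\begin{equation}\label{Eprime}
(E-H_0^2a^2S)'=\tfrac12\Delta\,S'-2H_0^2aa'S .
\end{equation}
Let $\delta$ be small, suppose that $\rho(t_0)\le\delta^4$, and write $R_0=R(t_0)$. Let $t_2$ be the time at which $aH_0=\delta R_0^{1/4}$. As long as $t_0\le t\le t_2$ and $\frac12\le R/R_0\le2$, the right side of (\ref{ER}) is $O(\delta)$. We also have $S=O(R_0^{1/2})$, $S'=O(R_0^{3/4})$, and $|\Delta|\,d\eta=O(R_0^{1/2})\,da/a^2$. The integral of (\ref{Eprime}) is therefore $O(R_0^{5/4}/a(t_0))+O(\delta^2R_0)=O(\delta R_0)$. Thus $R$ cannot leave the assumed range, and
\begin{equation}\label{cons}
E,\ R=R_0\,[1+O(\delta)]\qquad(t_0\le t\le t_2).
\end{equation}

Apply this first to the homogeneous problem with $X=V_0=0$. There friction drives $\rho$ to zero, so $R$ tends to a positive limit, which we call $A^4/4$. Fix a small $\delta$, and a time $t_0$ at which $\rho\le\delta^4/2$ in that problem. For small $\lambda$ and $H_0$ the full solution is close to the homogeneous one up to $t_0$. Hence (\ref{cons}) holds for it, with $R_0=A^4/4+O(\delta)$.

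In particular, $W$ is bounded up to $t_2$, and $W=S+O(\delta^2)$ between $t_0$ and $t_2$. Moreover $a'\le a^2H_0+C$. Therefore, for any fixed $C_1$ and a sufficiently small constant in $H_0\le c/L^2$, we have $a\le CL$ throughout $\eta\le C_1L$. This whole interval precedes both vacuum domination and $t_2$.

Next we describe the spectrum produced by the resonance. Define
\[
p(z,\eta)=\lambda\sum_{j=1,2}(u_j^2+u_j'^2),\qquad P(\eta)=\int_0^{K^2}\!p\,dz .
\]
At $t_0$ we have $P=O(\lambda)$. Let $\eta_1$ be the first time at which $P=\delta$. Until then the fluctuations contribute $O(\delta)$ to $S$ and $E$. Using the angle variable $\theta$ of the quartic oscillator, we find from (\ref{cons}) that
\[
a\phi=A\,{\rm cn}(A\theta,1/\sqrt2)+O(\delta),\qquad\theta'=1+O(\delta).
\]
Written as a first order system in $\theta$, eq.~(\ref{mode}) is thus an $O(\delta)$ perturbation of the Lam\'e equation with $W=A^2{\rm cn}^2$. For $z\ge0$ the Floquet exponent $\gamma(z)$ of that equation is positive exactly in the band $0<z<A^2/2$ \cite{Boyan,GKLS}. Our condition on the cutoff is $K^2>A^2/2$.

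Let $\gamma_*$ be the maximum of $\gamma$, and put $\gamma_1=\gamma_*/2$ and $\epsilon=(\gamma_*-\gamma_1)/4$. Choose a closed interval $I$ inside the band such that $\gamma\le\gamma_1$ outside $I$ and at its ends. For these outer values of $z$ the unperturbed propagator over a fixed, sufficiently large number of periods grows at a rate below $\gamma_1+\epsilon/2$, uniformly in $z$. The perturbation changes this propagator by $O(\delta)$. For small $\delta$ it follows that
\begin{equation}\label{outer}
p\le C\lambda e^{2(\gamma_1+\epsilon)\eta}\quad\text{outside the interior of }I .
\end{equation}

In a fixed complex neighborhood of $I$ we pass to the basis of Floquet solutions with their exponential factors removed. This basis is bounded, has a bounded inverse, and can be chosen analytic in $z$ and real for real $z$. The system becomes
\[
\frac{dZ}{d\theta}=\bigl[{\rm diag}(\gamma,-\gamma)+O(\delta)\bigr]Z,\qquad{\rm Re}\,\gamma\ge c .
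\]
The ratio $\zeta=Z_2/Z_1$ obeys $d\zeta/d\theta=-2\gamma\zeta+O(\delta)$ for $|\zeta|\le1$, so it cannot leave this disk. The solution which equals $(1,0)$ at $t_0$ therefore has $Z_1=e^{\Gamma}$, where $\Gamma$ is analytic in $z$ and
\begin{equation}\label{Gamma}
\Gamma(z,\eta)=[\gamma(z)+O(\delta)]\,[\eta-\eta(t_0)] .
\end{equation}
For real $z$ the two solutions starting from $(1,\pm1)$ stay in the cone $|Z_2|\le Z_1$, and their first components add up to $2e^\Gamma$. They form a basis, so $p\asymp\lambda e^{2\Gamma}$ on $I$.

It follows that $c\lambda e^{2(\gamma_*-\epsilon)\eta}\le P\le C\lambda e^{C\eta}$, whence $\eta_1\asymp L$. At $\eta_1$ the right side of (\ref{outer}) tends to zero with $\lambda$. Consequently almost all of $P$ comes from $I$, and $\Gamma(z,\eta_1)$ has its maximum on $I$ at an interior point. There $\partial_z\Gamma=0$, while Cauchy's estimate applied to (\ref{Gamma}) gives $|\partial_z^2\Gamma|\le CL$ on $I$. Let $p_*$ be the maximum of $p(z,\eta_1)$ on $I$, and let $\mu(\alpha)$ be the length of the set of $z\in I$ on which $p(z,\eta_1)>\alpha$. We have shown that
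\begin{equation}\label{band}
\int_0^{p_*}\!\mu(\alpha)\,d\alpha=\int_Ip\,dz\ge\frac\delta2,\qquad\mu(cp_*)\ge L^{-1/2}.
\end{equation}
From now on $\delta$ is fixed and is absorbed into the constants.

After $\eta_1$ backreaction is strong, and we do not know the function $W(\eta)$. The main point is that we do not need it: {\it no bounded time-dependent mass can bring a whole band of amplified modes to zero at the same moment}. To see this we regard (\ref{mode}) as a Schr\"odinger equation with coordinate $\eta$ and energy $z$. We then use an estimate of the Boole--Loomis type \cite{Loomis}, familiar from the theory of localization \cite{AM}.

Take any times $\eta_1\le s_1<T$ such that $|W|\le C$ on $[0,s_1]$. No bound on $W$ after $s_1$ is required. Let $u$ be $u_1$ or $u_2$, and let $v$ solve (\ref{mode}) with $v(T)=0$, $v'(T)=-1$. Their Wronskian is $u'v-uv'=u(T)$, so
\begin{equation}\label{G}
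G(s,s')=\frac{u(s)v(s')}{u(T)}=\sum_j\frac{\psi_j(s)\psi_j(s')}{z_j-z},\quad s\le s',
\end{equation}
is the Green function of $-d^2/d\eta^2-W$ on $[0,T]$. The boundary conditions are those obeyed by $u$ at $0$ and by $v$ at $T$. This operator is self-adjoint, with real eigenvalues $z_j$ and real normalized eigenfunctions $\psi_j$.

At $z=i$ eq.~(\ref{mode}) gives ${\rm Im}(u'\bar u)=-\int_0^\eta|u|^2$ and ${\rm Im}(v'\bar v)=\int_\eta^T|v|^2$. Hence $|u'/u-v'/v|\ge|u|^{-2}\int_0^\eta|u|^2$, and for $1\le s\le s'\le s_1$
\begin{equation}\label{Gi}
|G(s,s')|\le\frac{|u(s)\,u(s')|}{\int_0^{s'}|u|^2}\le C\qquad(z=i).
\end{equation}
The last step uses $|u(s)|^2\le C\int_{s-1}^s|u|^2$, which holds because the coefficients of (\ref{mode}) are bounded there.

By (\ref{G}), the functions
\[
G_\pm(z)=G(s,s)+G(s_1,s_1)\pm2G(s,s_1)
\]
are real on the real axis and have nonnegative imaginary part above it. For any $\nu>0$ the function ${\rm Re}\,[G_\pm/(G_\pm+i\nu)]$ is therefore harmonic, bounded and nonnegative in the upper half-plane. It is at least $\frac12$ at the real points where $|G_\pm|\ge\nu$, and by (\ref{Gi}) it is at most $C/\nu$ at $z=i$. The Poisson formula shows that such points occupy a length at most $C/\nu$ in $I$. Since $4G(s,s_1)=G_+-G_-$, we have $|G(s,s_1)|\le\nu$ for all $z\in I$ except a set of length $C/\nu$.

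Let $w$ solve (\ref{mode}) with $w(s_1)=0$, $w'(s_1)=1$. Constancy of the Wronskian gives $v(s_1)=w(T)$, so that $G(s,s_1)=u(s)w(T)/u(T)$. We use this for $s=\eta_1$ and $s=\eta_1-\ell$, with a small fixed $\ell<1$. The values of $u$ at these two points bound $u'(\eta_1)$ as well. Thus, except on a set of length $C/\nu$,
\[
p(z,\eta_1)\,w(T)^2\le C\nu^2\lambda\,[u_1(T)^2+u_2(T)^2].
\]
Suppose that $w_*=\min_I|w(T)|>0$, and put $\sigma=a^2X/w_*^2$, evaluated at $T$. Chebyshev's inequality and (\ref{X}) give $\mu(\alpha)\le C/\nu+C\nu^2\sigma/\alpha$. Choosing $\nu=(\alpha/\sigma)^{1/3}$, we obtain
\[
\mu(\alpha)\le C(\sigma/\alpha)^{1/3}.
\]
The second inequality in (\ref{band}) now yields $p_*\le C\sigma L^{3/2}$. The first one yields $\delta/2\le C\sigma^{1/3}p_*^{2/3}\le C\sigma L$. We arrive at
\begin{equation}\label{key}
a^2X\big|_{\eta=T}\ge\frac cL\,\min_{z\in I}w(z,T)^2 ,
\end{equation}
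with a constant which does not depend on the time elapsed since the resonance.

If $|W|\le C$ up to $T$, we may take $s_1=T-\ell$, and then $w(T)\ge\ell/2$. Let $t_1$ correspond to $\eta_1+1$. We conclude that
\begin{equation}\label{early}
a^2X\ge c/L\quad\text{for }t\ge t_1,\text{ as long as }|W|\le C .
\end{equation}
Together with $\Sigma\le2\sqrt\rho$ and (\ref{cons}), this proves (\ref{main1}) up to $t_2$.

It remains to follow the modes through the horizon. In this part of the proof a dot denotes the derivative with respect to $\tau=H_0(t-t_2)$, and $f$ is divided by $H_0$. Put $x=X/H_0^2$, $y=\Sigma/H_0^2$, $h=H/H_0$, and $\kappa=k/(aH_0)\le Ce^{-\tau}$. Then
\begin{equation}\label{late}
\ddot f+3h\dot f+(\kappa^2+y)f=0,\qquad y=\|f\|^2 .
\end{equation}
The energy ${\cal E}=\rho/H_0^4=\frac12\|\dot f\|^2+\frac12\|\kappa f\|^2+\frac14y^2$ decreases, and by (\ref{cons}) it is bounded at $\tau=0$. Since $h^2=1+H_0^2{\cal E}/3$, we have $1\le h\le2$ and $\dot h\le0$.

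Consider $U={\cal E}+{\rm Re}(f,\dot f)+\frac32hy$. It satisfies $\frac12{\cal E}\le U\le C\sqrt{\cal E}$, and (\ref{late}) gives
\begin{align*}
\dot U&=-(3h-1)\|\dot f\|^2-(h+1)\|\kappa f\|^2-y^2+\tfrac32\dot hy\\
&\le-4{\cal E}\le-cU^2 .
\end{align*}
Hence $U\le C/(1+\tau)$. As ${\cal E}$ decreases, we also have $2\tau{\cal E}(\tau)\le U(\tau/2)$. Therefore
\begin{equation}\label{decay}
{\cal E},\ y^2,\ h-1\le\frac C{(1+\tau)^2},\qquad n=\tau+O(1).
\end{equation}
This proves the upper bound in (\ref{main1}). It also shows that $W$ is bounded on every fixed interval of $\tau$, so (\ref{early}) extends to such intervals.

Choose a constant $\tau_*$ such that $\kappa^2+y\le1$ for all modes when $\tau\ge\tau_*$. For each $k$ let $B$ solve the mode equation (\ref{late}) with $B=1$, $\dot B=0$ at $\tau_*$. The function $r=-\dot B/B$ obeys
\[
\dot r=\kappa^2+y-3hr+r^2 .
\]
It stays between 0 and 1, so $\dot r\le\kappa^2+y-2r$ and $r\le C/(1+\tau)$. The same equation can be written as $r-\frac13y=\frac13(\kappa^2+r^2-\dot r)-(h-1)r$. Define $J=\frac23\int_{\tau_*}^\tau y\,d\tau$. Integrating, we find for $\tau_*\le\tau'\le\tau$, uniformly in $k$,
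\begin{equation}\label{B}
\ln\frac{(Be^{J/2})(\tau')}{(Be^{J/2})(\tau)}=O\Bigl(\frac1{1+\tau'}\Bigr).
\end{equation}
In particular, $B\asymp e^{-J/2}$. The general solution is
\begin{equation}\label{gen}
f=B\,[f(\tau_*)+\dot f(\tau_*)D],\qquad D=\int_{\tau_*}^\tau\frac{a_*^3\,d\tau}{a^3B^2},
\end{equation}
where $a_*=a(\tau_*)$. The logarithmic derivative of the integrand is $2r-3h$, which lies between $-6$ and $-1$. So $D\le1$, $D(\tau)-D(\tau')=O(e^{-\tau'})$, and $D\ge c$ for $\tau\ge\tau_*+1$.

Now apply (\ref{key}) with $s_1$ corresponding to $\tau_*$. In this case $w=aH_0BD/(a_*H_0)^2$, and $a_*H_0\asymp1$. Using (\ref{early}) for $\tau\le\tau_*+1$, and (\ref{gen}) for the upper bound, we get
\begin{equation}\label{xy}
\frac cL\,e^{-J}\le x\le y\le Ce^{-J}\qquad(\tau\ge\tau_*).
\end{equation}
Thus $Y=ye^J$ lies between $c/L$ and $C$, and
\begin{equation}\label{eJ}
e^{J}=1+\frac23\int_{\tau_*}^\tau Y\,d\tau'\le C(1+\tau).
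\end{equation}
Substituting this into (\ref{xy}) completes the proof of (\ref{main1}).

Finally, eqs.~(\ref{B}) and (\ref{gen}) give
\[
\sqrt{Y(\tau')}=\sqrt{Y(\tau)}\Bigl[1+O\Bigl(\frac1{1+\tau'}\Bigr)\Bigr]+O(e^{-\tau'}).
\]
Since $Y\ge c/L$, it follows that $Y(\tau')/Y(\tau)=1+O\bigl((1+\tau')^{-1}+Le^{-\tau'}\bigr)$. Dividing the equality in (\ref{eJ}) by $Y(\tau)$, we obtain $1/y=\frac23\tau+O(L+\ln(1+\tau))$. This is (\ref{main2}) for $\tau\ge\tau_*$. At earlier times $n$ is bounded, and (\ref{main2}) follows from (\ref{main1}). The proof is complete.

We can now return to ordinary units and find the duration of nonthermal inflation. By (\ref{rhodot}) the expansion accelerates whenever $\rho<V_0/2$, so we define $a_0$ by $\rho=V_0/2$. Eq.~(\ref{cons}) gives $a_f/a_0\asymp(\lambda M^4/V_0)^{1/4}$. Let $a_c$ correspond to the first zero of $m_{\rm eff}^2$ after $t_1$. To apply (\ref{main1}), note that
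\[
\frac{g^2F}{m^2}=\Lambda\Bigl(\frac{a_f^2}{a^2}+\frac1{1+n}\Bigr).
\]
Suppose first that $\Lambda$ is small and that the symmetry is restored at $t_1$. Then $c\sqrt{\Lambda/L}\le a_c/a_f\le C\sqrt\Lambda$. Up to the factor $\sqrt L$, this is what the reasoning of \cite{KLS} predicts for our model.

For $\Lambda\ge CL$ the result is very different. The symmetry is restored at $t_1$, and it stays restored at every moment at least until $n\simeq c\Lambda/L$. For all $0\le\xi\le1$,
\begin{equation}\label{res1}
e^{c\Lambda/L}\le\frac{a_c}{a_f}\le e^{C\Lambda}.
\end{equation}
For $\xi=1$ the transition occurs at $H_0^2/(\lambda\Sigma)=\Lambda$, and (\ref{main2}) fixes the exponent:
\begin{equation}\label{res2}
\ln\frac{a_c}{a_0}=\frac{3g^2H_0^2}{2\lambda m^2}+\frac14\ln\frac{\lambda M^4}{V_0}+O(L+\ln\Lambda).
\end{equation}
The $\frac12\ln\Lambda$ e-folds which follow from $\langle\chi^2\rangle\propto a^{-2}$ are replaced by $\frac32\Lambda$. The leading term does not depend on the initial data or on the cutoff. For a double well one has $V_0=m^2\Phi_0^2/4$, and this term equals $\pi g^2\Phi_0^2/(\lambda M_{\rm P}^2)$.

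As an example, take the potential $\frac\lambda4(\Phi^2-\Phi_0^2)^2$ with $g^2=\lambda^{3/5}$, $\Phi_0=\lambda^{1/20}M$ and $\xi=1$. All our conditions hold for small $\lambda$. Also $g^4\ll\lambda$, so thermal inflation is impossible, and $m\gg H_0$, so $\Phi$ does not roll slowly by itself. Eq.~(\ref{old}) gives $\frac1{10}\ln\frac1\lambda$ e-folds, and the law $\langle\chi^2\rangle\propto a^{-2}$ applied to our model gives $\frac15\ln\frac1\lambda$. The actual number is $\frac18\lambda^{-3/10}[1+o(1)]$.

The lower bound on $X$ also removes the nonadiabatic crossings which trouble locked inflation. We have $\sqrt\rho\le C\sqrt\lambda F$ by (\ref{cons}) and (\ref{decay}), and the time derivative of $X+\xi\phi^2$ is at most $2[2\rho(X+\xi\phi^2)]^{1/2}$ in magnitude. Hence for $t\ge t_1$, as long as $m_{\rm eff}^2\ge m^2$,
\[
\frac1{m_{\rm eff}^2}\Bigl|\frac{dm_{\rm eff}}{dt}\Bigr|\le\frac{C\sqrt\rho}{gX}\le\frac{CL\sqrt\lambda}{g}.
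\]
This is small for $g^2\gg\lambda L^2$.

The effect does not require a symmetry between $\phi$ and $\chi$. Replace the first term in (\ref{V}) by $\frac\lambda4(\phi^4+2\beta\phi^2\chi^2+\beta'\chi^4)$, with fixed $\beta,\beta'>0$ on which the constants may now depend. Assume that the Floquet exponent for $W=\beta A^2{\rm cn}^2$ is smaller at $z=0$ and at $z=K^2$ than its maximum in between. For $K$ beyond the resonance band this holds at $\beta=1$ and $\beta=3$ \cite{GKLS}, and by continuity near these values.

The energy estimates are unchanged, since they use only that the potential is quartic and comparable to $\Sigma^2$. In the resonance we take $\gamma_1$ between the two end values and $\gamma_*$, and let $I$ be a finite union of intervals. The derivation of (\ref{key}) holds for any $W$. After $\tau_*$ the two fields have separate exponents,
\[
J_\phi=\tfrac23\!\int(x_\phi+\beta x)\,d\tau,\qquad J_\chi=\tfrac23\!\int(\beta x_\phi+\beta'x)\,d\tau,
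\]
where $x_\phi=\lambda\phi^2/H_0^2$. Eq.~(\ref{xy}) becomes $x_\phi\le Ce^{-J_\phi}$ and $cL^{-1}e^{-J_\chi}\le x\le Ce^{-J_\chi}$. As in (\ref{eJ}), the upper bounds show that $\exp(\frac23\int x_\phi)$ and $\exp(\frac23\beta'\!\int x)$ are at most $C(1+\tau)$. Thus $x\ge cL^{-1}(1+\tau)^{-1-\beta}$. For $\Lambda\ge CL$ the number of e-folds is at least $c(\Lambda/L)^{1/(1+\beta)}$, which is again a power.

One should keep in mind what has not been proved. The limit $N\to\infty$ is taken first. It removes rescattering, bubble nucleation, and the backreaction of $\Phi$ particles, including those produced before $t_1$. At finite $N$ such effects may shorten inflation \cite{FKLT}, and we have not determined how large $N$ must be. We have also not evaluated $c$ and $C$, so our results are asymptotic at small $\lambda$. Modes above the cutoff would add about $H_0^2/4\pi^2$ to $X$ per e-fold. Comparison with the decrease given by (\ref{main2}) suggests that this is unimportant for $\Lambda\ll\lambda^{-1/2}$, as in our example, but this estimate is not part of the proof.

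Our results do not conflict with eq.~(\ref{old}) for the two-field model simulated in \cite{FKLT}. There the same coupling $g$ traps the field and sets the momenta of the particles. The analogue of $\Lambda$ is then $H_0^2/m^2$, which is small.

To summarize, nonthermal inflation need not be short. In the large-$N$ theory the fluctuations produced by preheating obey a lower bound at all later times, whatever their phases. If they are coupled to the symmetry breaking field much more strongly than to the inflaton and to each other, they can leave the horizon while the symmetry is still restored. The phase transition is then postponed by a number of e-folds which grows as a power of $g^2/\lambda$, even though the vacuum energy is negligible at the end of the first inflation and the trapped field is much heavier than the Hubble scale.

\end{document}
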